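\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{L}_{\Gamma}}
\newcommand{\PFL}{\mathrm{PF}^{\log}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\Th}{\mathrm{Th}}

\title{Finite fields with a multiplicative subgroup}
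\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the index of a multiplicative subgroup may be if the prime fields are to remain decidable when the subgroup is named. For non-decreasing $\beta$, the first-order theory of almost all $\F_p$ with a subgroup of index at most $\beta(p)$ is decidable if and only if $\beta(x)=x^{o(1)}$. In this range we prove a transfer principle for the discrete logarithm, allowing arbitrary structure on the group of exponents. It follows that a first-order statement about the logarithm modulo $d$ which holds for each $d$ and all large $p$ already holds once $p$ exceeds a fixed polynomial in $d$. We also show that the theory of prime fields with their sets of primitive roots is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Ax \cite{Ax} deduced from Weil's theorem on curves and the Chebotarev density theorem that the theory of finite fields is decidable, and likewise the theory of almost all prime fields. For fixed $d$ the $d$-th power residues are definable, so his algorithm handles every first-order statement about cyclotomic classes of order $d$. In number theory such statements are usually wanted for all $d$ at once, and character sums often prove them as soon as $p$ exceeds a power of $d$. This uniformity lies outside Ax's theory, because the formula defining the $d$-th powers grows with $d$. We therefore ask: \textit{for which multiplicative subgroups does Ax's theorem survive when the subgroup is named by a predicate?}

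This is an instance of a question of van den Dries and Hrushovski, recorded in \cite{Tran}, on whether character sum estimates give rise to tame structures. Tran \cite{Tran} answered it for the algebraic closure of a finite field with a multiplicative circular order. For the finite fields themselves, Hrushovski \cite[\S2]{Hru} showed that naming an interval of $\F_p$ leads to undecidability. He obtained a decidable theory by treating an additive character as a predicate of continuous logic, and Ludwig \cite{Lud} extended this to an additive and a multiplicative character. In these continuous theories the kernel of a character is only type-definable. Generic multiplicative subgroups of algebraically closed fields were studied by d'Elb\'ee \cite{dE}. To our knowledge, the first-order theory of prime fields with a subgroup of unbounded index, or with the set of primitive roots, has not been determined before.

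\medskip
\textbf{Presentation of main results.} For $\beta:\N\to\N_{\geq1}$ let $T_\beta$ be the set of sentences, in the ring language with a unary predicate, that hold in $(\F_p,H)$ for all sufficiently large primes $p$ and all $H\leq\F_p^\times$ of index at most $\beta(p)$.

\begin{theoremintro}[See Corollary \ref{cor:dec} and Theorem \ref{thm:undec}]\label{A}
Let $\beta$ be non-decreasing. Then $T_\beta$ is decidable if and only if $\log\beta(x)/\log x\to0$ as $x\to\infty$.
\end{theoremintro}

The positive half is a special case of a theorem on the discrete logarithm. Let $\C$ be a class of finite cyclic groups, possibly with additional structure. We study two-sorted structures $(F,\Gamma,\log)$, where $\log:F^\times\to\Gamma$ is a surjective homomorphism, and introduce a theory $\PFL(\C)$ of such structures. It holds in every ultraproduct of structures $(\F_q,\Gamma_q,\log)$ with $q\to\infty$, $\Gamma_q\in\C$ and $|\Gamma_q|=q^{o(1)}$. It satisfies a principle of Ax--Kochen--Ershov type in every characteristic. Write $\Abs(F)$ for the relative algebraic closure of the prime field in $F$.

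\begin{theoremintro}[See Corollaries \ref{cor:compl} and \ref{cor:qe}]\label{B}
Two models $(F,\Gamma,\log)$ and $(F',\Gamma',\log')$ of $\PFL(\C)$ are elementarily equivalent if and only if there is an isomorphism $\alpha:\Abs(F)\to\Abs(F')$ such that
\[
\bigl(\Gamma,(\log a)_{a\in\Abs(F)^\times}\bigr)\equiv\bigl(\Gamma',(\log'\alpha(a))_{a\in\Abs(F)^\times}\bigr).
\]
Moreover, field quantifiers can be eliminated up to quantifiers over the roots of a polynomial.
\end{theoremintro}

Next we identify the limit theory of the prime fields. This gives polynomial uniformity in the order of $\Gamma$ for all first-order statements.

\begin{theoremintro}[See Theorem \ref{thm:limit}]\label{C}
For a sentence $\varphi$ the following are equivalent.
\begin{enumerate}[(i)]
\item For each $\Gamma\in\C$, $\varphi$ holds in every $(\F_p,\Gamma,\log)$ with $p$ sufficiently large.
\item There is $N$ such that $\varphi$ holds in every $(\F_p,\Gamma,\log)$ with $\Gamma\in\C$ and $p\geq N|\Gamma|^N$.
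\item $\varphi$ holds in all models of $\PFL(\C)$ of characteristic $0$.
\end{enumerate}
The set of these sentences is decidable if and only if the theory of $\C$ is.
\end{theoremintro}

For example, the discrete logarithm modulo $d=p^{o(1)}$ has a decidable theory even if one may compare exponents by size, or alternatively multiply them modulo $d$. The proof of the negative half of Theorem \ref{A} also gives the following.

\begin{theoremintro}[See Theorem \ref{thm:prim}]\label{D}
The theory of all prime fields with a predicate for the primitive roots is undecidable. So is the theory of almost all of them.
\end{theoremintro}

The plan for Theorems \ref{B} and \ref{C} (axioms about curves, an embedding lemma, then Chebotarev's theorem) is that of Ax, in the form it takes for characters in \cite{Hru} and \cite{Lud}. In particular, as in \cite{Lud}, we reduce conditions on a curve to a basis of a group of functions modulo constants. Two difficulties are new. First, $\Gamma$ is not divisible, so homomorphisms into it cannot be extended freely, and the logarithm is tied to the Galois action through Kummer theory. Second, the logarithms of algebraic numbers must be prescribed exactly, in a finite group whose order we do not control. For this we use the openness of Kummer representations.

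\subsection*{Structure of the article}
Section \ref{s:prelim} collects the results we quote. Section \ref{s:ax} gives the axioms and verifies them in finite fields. Theorem \ref{B} is proved in Section \ref{s:qe} and Theorem \ref{C} in Section \ref{s:limit}. Section \ref{s:undec} contains the undecidability results, and Section \ref{s:rem} some consequences and the limits of our results.

\section{Preliminaries}\label{s:prelim}

\begin{notation}
We write $\Gal(F)$ for the absolute Galois group of $F$ and $\mu_m$ for the $m$-th roots of unity. A generator of a procyclic group means a topological generator. For $f=(f_1,\dots,f_n)$ and $e\in\Z^n$ we put $f^e=\prod_i f_i^{e_i}$.
\end{notation}

\subsection{Character sums and primes}

\begin{fact}[Weil; see \cite{Del}]\label{f:weil}
Let $X$ be a smooth projective absolutely irreducible curve of genus $g$ over $\F_q$, and $\chi$ a character of $\F_q^\times$ of order $d$. Suppose that $f\in\F_q(X)^\times$ is not a $d$-th power in $\F_q^{\alg}(X)$. If $S\subseteq X(\F_q^{\alg})$ is finite, Galois stable and contains the zeros and poles of $f$, then
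\[
\Bigl|\sum_{x\in X(\F_q)\setminus S}\chi(f(x))\Bigr|\leq(2g-2+|S|)\sqrt q .
\]
Moreover $\bigl||X(\F_q)|-q-1\bigr|\leq2g\sqrt q$.
\end{fact}

\begin{fact}[Bombieri--Vinogradov; see {\cite[Chapter 17]{IK}}]\label{f:bv}
Let $\vartheta(z;k)$ be the sum of $\log p$ over the primes $p\leq z$ with $p\equiv1\bmod k$, and let $\phi$ be Euler's function. Then
\[
\sum_{k\leq y^{2/5}}\max_{z\leq y}\Bigl|\vartheta(z;k)-\frac{z}{\phi(k)}\Bigr|\ll\frac{y}{(\log y)^2}.
\]
\end{fact}

\subsection{Kummer theory}

\begin{fact}[{\cite[Theorem 3.1]{PS}}]\label{f:kummer}
Let $L$ be a number field and let $u_1,\dots,u_r\in L^\times$ be multiplicatively independent. There is $c>0$ such that for all $n\mid m$,
\[
[L(\mu_m,u_1^{1/n},\dots,u_r^{1/n}):L(\mu_m)]\geq n^r/c .
\]
\end{fact}

\begin{fact}\label{f:quasi}
Let $F$ be perfect with $\Gal(F)\cong\hat\Z$, generated by $\sigma$. Then $F^\times/F^{\times m}$ is cyclic of order $|\mu_m(F)|$. If this order is $m$, then $\kappa^\sigma_m(x)=\sigma(x^{1/m})/x^{1/m}$ induces an isomorphism $F^\times/F^{\times m}\to\mu_m$.
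\end{fact}

Indeed, for $m$ prime to the characteristic, $F^\times/F^{\times m}\cong H^1(\hat\Z,\mu_m)=\mu_m/(\sigma-1)\mu_m$.

\subsection{Decision problems}

\begin{fact}[{\cite{Ax}; see \cite[\S20.9]{FJ}}]\label{f:ax}
It is decidable whether a sentence of the ring language holds in $\F_p$ for infinitely many primes $p$.
\end{fact}

\begin{fact}[Trakhtenbrot; see {\cite[\S7.2]{EF}}]\label{f:trak}
It is undecidable whether a sentence about one binary relation holds in all finite structures.
\end{fact}

We also use the following classical fact \cite{Sei,vdDS}. For polynomials of bounded degree in a fixed number of variables, generating an absolutely prime ideal of dimension $1$ is a quantifier-free condition on the coefficients, and a formula for it can be computed.

\section{Axiomatisation}\label{s:ax}

Fix a finite language $\LG\supseteq\{0,+,-\}$ and a non-empty class $\C$ of finite $\LG$-structures, closed under isomorphism, whose underlying groups are cyclic.

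\begin{definition}
A \textit{logarithmic field} is a two-sorted structure $\cF=(F,\Gamma,\log)$, where $F$ is a field, $\Gamma\models\Th(\C)$, and $\log:F\to\Gamma$ restricts to a surjective homomorphism $F^\times\to\Gamma$. By convention $\log0=0$.
\end{definition}

\begin{definition}
Let $C$ be an absolutely irreducible curve over $F$. Non-zero functions $f_1,\dots,f_n\in F(C)$ are \textit{Kummer independent} if, for all $m\geq1$ and $e\in\Z^n$, the function $f^e$ is an $m$-th power in $F^{\alg}(C)$ only when $e\in m\Z^n$.
\end{definition}

This condition is known to be definable in much greater generality \cite{BGH}. For curves there is a short effective proof.

\begin{lemma}\label{l:bound}
Let $f_1,\dots,f_n$ be non-zero functions of degree at most $D$ on $C$. If the condition above holds for all primes $m\leq\max(2,n!D^n)$, then $f_1,\dots,f_n$ are Kummer independent.
\end{lemma}

\begin{proof}
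Work on the smooth completion of $C$ over $F^{\alg}$. If $f^e$ is constant for some $e\neq0$, then this holds for a primitive vector $e$. A constant is a square, contradicting the case $m=2$. So the divisors of the $f_i$ are linearly independent. The matrix of their orders at the points of the curve therefore has a non-zero $n\times n$ minor, of absolute value at most $n!D^n$. If $\ell$ is prime, $e\notin\ell\Z^n$ and $f^e$ is an $\ell$-th power, then $\ell$ divides this minor. Hence the condition holds for all primes.

Finally let $f^e=h^m$ and let $\ell\mid m$ be prime. Then $e=\ell e'$, and $f^{e'}$ is a constant multiple of $h^{m/\ell}$. We conclude by induction on $m$.
\end{proof}

\begin{definition}\label{d:theory}
A logarithmic field is a model of $\PFL(\C)$ if it satisfies the following.
\begin{enumerate}[(1)]
\item $F$ is perfect and $\Gal(F)\cong\hat\Z$.
\item Let $0\leq n\leq s$, and let $C\subseteq\mathbb A^s$ be an absolutely irreducible curve over $F$ on which the coordinates $x_1,\dots,x_n$ are Kummer independent. Then for all $\gamma_1,\dots,\gamma_n\in\Gamma$ there is $a\in C(F)$ with $a_i\neq0$ and $\log a_i=\gamma_i$ for $1\leq i\leq n$.
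\end{enumerate}
We write $\PFL_0(\C)$ for this theory together with the axioms for characteristic $0$.
\end{definition}

Condition (2) is a recursive first-order scheme. Suppose that the ideal $I$ of $C$ is generated in degree at most $k$. Then $C$, and hence each coordinate function, has degree at most $k^s$. For $\ell$ prime and $0\leq e_i<\ell$, the function $x^e$ is not an $\ell$-th power in $F^{\alg}(C)$ exactly when $I+(z^\ell-x^e)$ is absolutely prime. By Lemma \ref{l:bound}, finitely many such tests suffice. The case $n=0$ of (2) shows that $F$ is pseudofinite.

\begin{theorem}\label{thm:finite}
For all $s,k$ there is a computable constant $c$ with the following property. Condition (2), for curves in $\mathbb A^s$ whose ideal is generated in degree at most $k$, holds in every $(\F_q,\Gamma,\log)$ with $q\geq c|\Gamma|^{2s}$.

In particular, an ultraproduct of finite logarithmic fields is a model of $\PFL(\C)$ if $q\to\infty$ and $\log|\Gamma|/\log q\to0$ along the ultrafilter.
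\end{theorem}

\begin{proof}
Identify the group $\Gamma$ with $\Z/d\Z$, put $\omega=\exp(2\pi i/d)$, and let $\chi(x)=\omega^{\log x}$. This character has order $d$. Let $V$ be the set of smooth points of $C(\F_q)$ at which $x_1\cdots x_n\neq0$. The number of $a\in V$ with $\log a_i=\gamma_i$ for all $i\leq n$ is
\[
d^{-n}\sum_{e\in\{0,\dots,d-1\}^n}\omega^{-e\cdot\gamma}\sum_{a\in V}\chi(a_1^{e_1}\cdots a_n^{e_n}).
\]
For $e\neq0$ the function $x^e$ is not a $d$-th power. The genus of $C$ and the number of points removed from its smooth completion are effectively bounded in terms of $s$ and $k$, independently of $e$. By Fact \ref{f:weil} the count is at least $(q-c_1\sqrt q)d^{-n}-c_1\sqrt q$, where $c_1$ depends only on $s$ and $k$. This is positive when $\sqrt q>2c_1d^n$. The remaining axioms hold in all finite logarithmic fields.
\end{proof}

\section{Quantifier elimination}\label{s:qe}

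Throughout this section $\cF=(F,\Gamma,\log)$ and $\cF'=(F',\Gamma',\log')$ are models of $\PFL(\C)$. We first record how the logarithm interacts with the Galois group.

\begin{notation}\label{n:iota}
Write $m\mid\Gamma$ if $|\Gamma/m\Gamma|=m$. For any $n\geq1$, the group $\Gamma/n\Gamma$ is a quotient of $F^\times/F^{\times n}$. It is therefore cyclic of some order $m$ dividing $n$, and then $n\Gamma=m\Gamma$ and $m\mid\Gamma$.

Let $m\mid\Gamma$ and let $\sigma$ generate $\Gal(F)$. By Fact \ref{f:quasi}, $F$ contains $m$ distinct $m$-th roots of unity, and $\log$ identifies $F^\times/F^{\times m}$ with $\Gamma/m\Gamma$. So there is an isomorphism
\[
\iota^\sigma_m:\Gamma/m\Gamma\to\mu_m\qquad\text{with}\qquad\iota^\sigma_m(\log x)=\kappa^\sigma_m(x)\quad(x\in F^\times).
\]
For $m'\mid m$ we have $\iota^\sigma_{m'}=(\iota^\sigma_m)^{m/m'}$.
\end{notation}

\begin{definition}
A \textit{partial isomorphism} from $\cF$ to $\cF'$ is a pair $(\alpha,g)$ such that
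\begin{itemize}
\item $\alpha:A\to A'$ is an isomorphism between relatively algebraically closed subfields of $F$ and $F'$;
\item $g$ is a partial $\LG$-elementary map from $\Gamma$ to $\Gamma'$, with domain $\Delta\supseteq\log A^\times$;
\item $g(\log a)=\log'\alpha(a)$ for all $a\in A^\times$.
\end{itemize}
\end{definition}

In the next two lemmas $(\alpha,g)$ is a partial isomorphism with $\Delta\preceq\Gamma$. Then $g$ is a group homomorphism, and it induces isomorphisms $\Gamma/m\Gamma\to\Gamma'/m\Gamma'$ because these quotients are finite. We extend $\alpha$ to the algebraic closures and use it to identify $A^{\alg}$ with $A'^{\alg}$.

\begin{lemma}\label{l:gen}
Let $\sigma$ generate $\Gal(F)$. There is a generator $\sigma'$ of $\Gal(F')$ that agrees with $\sigma$ on $A^{\alg}$ and satisfies $\iota^{\sigma'}_m\circ g=\iota^\sigma_m$ for all $m\mid\Gamma$.
\end{lemma}

\begin{proof}
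Both $\Gal(F)$ and $\Gal(F')$ map onto $\Gal(A)$, and a generator of a quotient of $\hat\Z$ lifts to a generator. So there is a generator $\rho$ of $\Gal(F')$ that agrees with $\sigma$ on $A^{\alg}$. For $m\mid\Gamma$ there is a unique $z(m)\in(\Z/m\Z)^\times$ with $\iota^\sigma_m=(\iota^\rho_m\circ g)^{z(m)}$. These units are compatible under reduction. For $z\in\hat\Z^\times$ we have $\iota^{\rho^z}_m=(\iota^\rho_m)^z$. We choose $z=(z_\ell)_\ell$ one prime at a time.

If $\ell\nmid\Gamma$, put $z_\ell=1$. Now let $\ell\mid\Gamma$, so that $\mu_\ell\subseteq A$.

Suppose that some $a\in A^\times$ is not an $\ell$-th power in $A$. Then it is not an $\ell$-th power in $F$. Hence $\log a$ generates $\Gamma/m\Gamma$ for every power $m$ of $\ell$ with $m\mid\Gamma$. For such $m$,
\[
\iota^\sigma_m(\log a)=\kappa^\sigma_m(a)=\kappa^\rho_m(a)=\iota^\rho_m(g(\log a)).
\]
Thus $z(m)=1$, and we put $z_\ell=1$.

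Otherwise $A$ has no cyclic extension of degree $\ell$, so the $\ell$-part of the procyclic group $\Gal(A)$ is trivial. We take any $z_\ell\in\Z_\ell^\times$ lifting all $z(\ell^j)$ with $\ell^j\mid\Gamma$.

Put $\sigma'=\rho^z$. It has the required effect on the maps $\iota_m$. It agrees with $\rho$ on $A^{\alg}$, since $z_\ell=1$ whenever the $\ell$-part of $\Gal(A)$ is non-trivial.
\end{proof}

The field-theoretic part of the next proof is the usual embedding argument for PAC fields \cite[\S20.2]{FJ}.

\begin{lemma}\label{l:emb}
Assume that $\cF'$ is $\aleph_1$-saturated and that $A$ and $\Delta$ are countable. Let $b\in F\setminus A$, let $B$ be the relative algebraic closure of $A(b)$ in $F$, and assume $\log B^\times\subseteq\Delta$. Then $\alpha$ extends to an embedding $\eta:B\to F'$ such that $(\eta,g)$ is a partial isomorphism.
\end{lemma}

\begin{proof}
Take $\sigma,\sigma'$ as in Lemma \ref{l:gen}. Let $\Omega$ be the fraction field of $B^{\alg}\otimes_{A^{\alg}}F'^{\alg}$, let $\tau=\sigma\otimes\sigma'$, and let $M$ be the fixed field of $\tau$. Then $M$ contains $B$ and $F'$, and $M\cap F'^{\alg}=F'$. So $M/F'$ is regular, of transcendence degree $1$.

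All orbits of $\tau$ are finite, so $\Omega/M$ is Galois with procyclic group generated by $\tau$. This group maps onto $\Gal(F')\cong\hat\Z$, and hence maps isomorphically. Therefore $\Omega=M\otimes_{F'}F'^{\alg}$.

Since $B\cap F'=A$, the formula
\[
\lambda(uv)=g(\log u)+\log'v\qquad(u\in B^\times,\ v\in F'^\times)
\]
defines a homomorphism from the subgroup $B^\times F'^\times$ of $M^\times$ to $\Gamma'$.

\smallskip
\textit{Claim 1. If $uv$ is an $n$-th power in $M$, then $\lambda(uv)\in n\Gamma'$.}

Let $m=|\Gamma'/n\Gamma'|$, so that $m\mid n$, $m\mid\Gamma$ and $m\Gamma'=n\Gamma'$. As $\mu_m\subseteq M$, the element $u^{1/m}v^{1/m}$ lies in $M$ and is fixed by $\tau$. Hence
\[
1=\kappa^\sigma_m(u)\,\kappa^{\sigma'}_m(v)=\iota^{\sigma'}_m\bigl(g(\log u)+\log'v\bigr).
\]
Thus $\lambda(uv)\in m\Gamma'$, which proves the claim.

\smallskip
\textit{Claim 2. Let $S\subseteq M$ be a finitely generated $F'$-algebra containing $b$, and let $u_1,\dots,u_k\in B^\times\cap S$. There is an $F'$-homomorphism $\eta:S\to F'$ with $\eta(u_j)\neq0$ and $\log'\eta(u_j)=g(\log u_j)$ for all $j$.}

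Let $E$ be the fraction field of $S$. The group $E^\times/F'^\times$ embeds in a group of divisors, so it is free abelian. Let $W$ be the group generated by $F'^\times$ and the $u_j$. Let $W^*$ consist of the $h\in E^\times$ with a positive power in $W$. Then $W^*/F'^\times$ is free of finite rank, and $W^*/W$ is finite.

Write $W^*/W$ as a direct sum of cyclic groups, generated by elements $h_i$ of orders $n_i$. By Claim 1 we can choose $\lambda(h_i)\in\Gamma'$ with $n_i\lambda(h_i)=\lambda(h_i^{n_i})$. This extends $\lambda|_W$ to a homomorphism on $W^*$.

Let $f_1,\dots,f_n$ be a basis of $W^*$ modulo $F'^\times$. These functions are Kummer independent. Indeed, suppose $f^e=h^m$ with $h\in EF'^{\alg}$. The conjugates of $h$ over $E$ differ from $h$ by roots of unity. By Hilbert's Theorem 90 there is a non-zero $c\in F'^{\alg}$ with $ch\in E$. Then $c^m\in F'$ and $(ch)^m=c^mf^e\in W^*$. So $ch\in W^*$, and $e\in m\Z^n$.

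Apply Definition \ref{d:theory}(2) to the curve with coordinate ring $S[f_1^{\pm1},\dots,f_n^{\pm1}]$, taking the $f_i$ as its first coordinates. We get an $F'$-homomorphism $\eta$ from this ring to $F'$ with $\log'\eta(f_i)=\lambda(f_i)$. Each $u_j$ is a constant multiple of a monomial in the $f_i$. Hence $\log'\eta(u_j)=\lambda(u_j)$, which proves the claim.

\smallskip
Choose a countable set $R$ with $B\subseteq R\subseteq M$ and $B^{\alg}\subseteq F'^{\alg}[R]$. The relations over $F'$ among finitely many elements of $R$ form a finitely generated ideal. So only countably many parameters are needed to describe an $F'$-homomorphism $\eta:F'[R]\to F'$ with $\log'\circ\eta=g\circ\log$ on $B^\times$. By Claim 2 and saturation, such an $\eta$ exists.

Extend $\eta$ linearly to $F'[R]\otimes_{F'}F'^{\alg}$. Then $\eta\tau=\sigma'\eta$. The restriction of $\eta$ to $B^{\alg}$ is a field embedding over $A^{\alg}$, and $\eta(x)\in F'$ exactly when $\sigma(x)=x$. Thus $\eta(B)$ is relatively algebraically closed in $F'$.
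\end{proof}

\begin{theorem}\label{thm:elem}
Every partial isomorphism between models of $\PFL(\C)$ is an elementary map.
\end{theorem}

\begin{proof}
We may assume that both models are $\aleph_1$-saturated and that $A$ and $\Delta$ are countable. Partial isomorphisms preserve atomic formulas, so it suffices to show that the countable ones form a back-and-forth system.

By saturation of $\Gamma'$, the map $g$ extends to any countable subset of $\Gamma$. To add $b\in F\setminus A$, first extend $g$ to a countable elementary substructure of $\Gamma$ containing $\log B^\times$, with $B$ as in Lemma \ref{l:emb}. Then apply that lemma. The other direction is symmetric.
\end{proof}

\begin{corollary}\label{cor:compl}
We have $\cF\equiv\cF'$ if and only if there is an isomorphism $\alpha:\Abs(F)\to\Abs(F')$ such that $\log a\mapsto\log'\alpha(a)$ is a well-defined partial elementary map from $\Gamma$ to $\Gamma'$.
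\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:elem}. For necessity, embed both structures in a common elementary extension.
\end{proof}

\begin{corollary}\label{cor:qe}
Modulo $\PFL(\C)$, every formula in field variables $\bar x$ and group variables $\bar y$ is equivalent to a boolean combination of formulas
\[
P(\bar x,T)\not\equiv0\ \wedge\ \exists t\,\Bigl(P(\bar x,t)=0\wedge\theta\bigl(\log Q_1(\bar x,t),\dots,\log Q_k(\bar x,t),\bar y\bigr)\Bigr),
\]
where $P,Q_i\in\Z[\bar X,T]$ and $\theta$ is an $\LG$-formula.
\end{corollary}

\begin{proof}
By compactness it suffices to show that tuples $(\bar a,\bar\gamma)$ in $\cF$ and $(\bar a',\bar\gamma')$ in $\cF'$ which satisfy the same such formulas have the same type. Taking $P=R(\bar X)T$ shows that $\bar a\mapsto\bar a'$ identifies the fields they generate. Call this field $K$, and let $A$ and $A'$ be its separable closures in $F$ and $F'$.

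Let $K(t)\subseteq A$, let $\bar u$ be a tuple from $K(t)^\times$, and suppose $\Gamma\models\theta(\log\bar u,\bar\gamma)$. Take for $P$ the minimal polynomial of $t$ with denominators cleared, and write the entries of $\bar u$ as quotients of polynomials in $\bar a$ and $t$. This gives a $K$-embedding $\alpha:K(t)\to F'$ with $\Gamma'\models\theta(\log'\alpha(\bar u),\bar\gamma')$. Each $K(t)$ has only finitely many embeddings, so by compactness a single embedding $\alpha:A\to A'$ works for all $\bar u$ and $\theta$. By symmetry $A'$ embeds in $A$ over $K$, so $\alpha$ is onto.

In characteristic $p$ we extend $\alpha$ to the perfect hulls. The logarithms of the new elements are definable from the old ones: multiplication by $p$ is surjective on $\Gamma$, and hence bijective since $\Gamma\models\Th(\C)$. Now apply Theorem \ref{thm:elem}.
\end{proof}

\section{Limit theory}\label{s:limit}

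We now show that every model of $\PFL_0(\C)$ is approximated by prime fields. Fix $\cF\models\PFL_0(\C)$ and a generator $\sigma$ of $\Gal(F)$. We also write $\sigma$ for its restriction to $\Q^{\alg}$, whose fixed field is $A=\Abs(F)$.

\begin{lemma}\label{l:real}
Let $L/\Q$ be a finite Galois extension, $\bar u$ a tuple from $(A\cap L)^\times$, and $\theta$ an $\LG$-formula with $\Gamma\models\theta(\log\bar u)$. Then there is $\Gamma_0\in\C$ such that, for infinitely many primes $p$, there are
\begin{itemize}
\item an unramified prime $\mathfrak p\mid p$ of $L$ with Frobenius $\sigma|_L$, at which the entries of $\bar u$ are units, and
\item a surjective homomorphism $\log_0:\F_p^\times\to\Gamma_0$ with $\Gamma_0\models\theta(\log_0(\bar u\bmod\mathfrak p))$.
\end{itemize}
\end{lemma}

\begin{proof}
After changing generators of the group $\langle\bar u\rangle$ and rewriting $\theta$, we may assume that $\bar u=(u_0,\dots,u_r)$, where $u_0$ is a root of unity of order $w\geq1$ and $u_1,\dots,u_r$ are multiplicatively independent. Choose a compatible system of primitive roots of unity $\zeta_n$ with $\zeta_w=u_0$. Put $u_0^{1/n}=\zeta_{wn}$, and choose compatible roots $u_i^{1/n}$ for $i\geq1$. For $\rho\in\Gal(A\cap L)$ define $k_i(\rho)\in\hat\Z$ by
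\[
\rho(u_i^{1/n})=\zeta_n^{k_i(\rho)}u_i^{1/n}\qquad(n\geq1,\ 0\leq i\leq r).
\]
The cyclotomic character is then $\varepsilon=1+wk_0$. The map $\rho\mapsto(k_1(\rho),\dots,k_r(\rho);\varepsilon(\rho))$ is a continuous homomorphism into $\hat\Z^r\rtimes\hat\Z^\times$.

The image of $\Gal(L)$ has finite index. Indeed, $\varepsilon(\Gal(L))$ has finite index in $\hat\Z^\times$, and by Fact \ref{f:kummer} the image of $\Gal(L(\mu_\infty))$ has finite index in $\hat\Z^r$. Being closed, the image contains a congruence subgroup. Translating by $\sigma$, we find $N\geq1$ with the following property.
\begin{itemize}
\item[$(*)$] If $k_0',\dots,k_r'\in\hat\Z$ satisfy $k_i'\equiv k_i(\sigma)\bmod N$ and $1+wk_0'\in\hat\Z^\times$, then there is $\rho$ with $\rho|_L=\sigma|_L$ and $k_i(\rho)=k_i'$ for all $i$.
\end{itemize}

Let $m=|\Gamma/N\Gamma|$, and choose integers $b_i\equiv k_i(\sigma)\bmod m$. By Notation \ref{n:iota} we have $m\mid\Gamma$ and $\iota^\sigma_m(\log u_i)=\zeta_m^{b_i}$. Consider the sentence asserting that there are $\gamma_*,\gamma_0,\dots,\gamma_r$ in the group $G$ such that
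\begin{itemize}
\item $\theta(\gamma_0,\dots,\gamma_r)$ holds and $w\gamma_0=0$;
\item $G/NG$ has order $m$ and is generated by $\gamma_*$;
\item $\gamma_i-b_i\gamma_*\in NG$ for all $i$.
\end{itemize}
It holds in $G=\Gamma$, with $\gamma_i=\log u_i$ and $\iota^\sigma_m(\gamma_*)=\zeta_m$. Since $\Gamma\models\Th(\C)$, it holds in some $\Gamma_0\in\C$. From now on $\gamma_*,\gamma_i$ denote witnesses in $\Gamma_0$.

Let $d=|\Gamma_0|$, so that $m=\gcd(d,N)$. Identify the group $\Gamma_0$ with $\Z/d\Z$ in such a way that $\gamma_*\equiv1\bmod m$. Then $\gamma_i\equiv k_i(\sigma)\bmod m$. By the Chinese remainder theorem there are $k_i'\in\hat\Z$ with
\[
k_i'\equiv k_i(\sigma)\bmod N,\qquad k_i'\equiv\gamma_i\bmod d,
\]
and with component $0$ at every prime not dividing $Nd$. The element $1+wk_0'$ is congruent to $1$ modulo $d$ and to $\varepsilon(\sigma)$ modulo $N$. It equals $1$ at the other primes, so it is a unit. By $(*)$ there is $\rho$ with
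\[
\rho|_L=\sigma|_L,\qquad\rho(\zeta_d)=\zeta_d,\qquad\rho(u_i^{1/d})=\zeta_d^{\gamma_i}u_i^{1/d}.
\]

Let $L'/\Q$ be a finite Galois extension containing $L$, $\zeta_d$ and the $u_i^{1/d}$. By Chebotarev's theorem, infinitely many $p$ lie below an unramified prime $\mathfrak P$ of $L'$ with Frobenius $\rho|_{L'}$. Discard the finitely many for which $d$ or some $u_i$ is not a unit at $\mathfrak P$, and write a bar for reduction modulo $\mathfrak P$. Then $\bar\zeta_d\in\F_p^\times$ has order $d$, and
\[
x^{(p-1)/d}=\bar\zeta_d^{\,\log_0x}
\]
defines a surjective homomorphism $\log_0:\F_p^\times\to\Gamma_0$. If $y_i$ is the reduction of $u_i^{1/d}$, then $\bar u_i^{(p-1)/d}=y_i^p/y_i=\bar\zeta_d^{\,\gamma_i}$. So $\log_0\bar u_i=\gamma_i$, and we take $\mathfrak p=\mathfrak P\cap L$.
\end{proof}

\begin{lemma}\label{l:ultra}
For any function $P:\C\to\N$, the structure $\cF$ is elementarily equivalent to an ultraproduct of structures $(\F_{p_i},\Gamma_i,\log_i)$ with $\Gamma_i\in\C$ and $p_i>P(\Gamma_i)$.
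\end{lemma}

\begin{proof}
Enumerate the true statements $\theta(\log\bar u)$ with $\bar u$ from $A^\times$. Write $\Q^{\alg}$ as an increasing union of finite Galois extensions $L_i$, where $L_i$ contains the parameters of the first $i$ statements. Apply Lemma \ref{l:real} to $L_i$ and the conjunction of these $i$ statements. We obtain $\Gamma_i,p_i,\mathfrak p_i,\log_i$, and we may require $p_i>\max(P(\Gamma_i),i,|\Gamma_i|^i)$. By Theorem \ref{thm:finite}, a non-principal ultraproduct $\cF^*=(F^*,\Gamma^*,\log^*)$ of these structures is a model of $\PFL_0(\C)$.

Reduction modulo the $\mathfrak p_i$ gives an embedding $j$ of $\Q^{\alg}$ into the ultraproduct of the fields $\F_{p_i}^{\alg}$. It turns $\sigma$ into the Frobenius map, so $j(a)\in F^*$ exactly when $\sigma(a)=a$. Thus $j$ restricts to an isomorphism $A\to\Abs(F^*)$. By construction $\log a\mapsto\log^*j(a)$ is elementary. Corollary \ref{cor:compl} gives $\cF\equiv\cF^*$.
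\end{proof}

\begin{theorem}\label{thm:limit}
Conditions (i), (ii) and (iii) of Theorem \ref{C} are equivalent. The set of sentences satisfying them is decidable if and only if $\Th(\C)$ is decidable.
\end{theorem}

\begin{proof}
If (iii) holds, then $\varphi$ follows from finitely many axioms, and Theorem \ref{thm:finite} gives (ii). Clearly (ii) implies (i). If (i) holds, let $P(\Gamma)$ be the bound it provides. By Lemma \ref{l:ultra}, every model of $\PFL_0(\C)$ satisfies $\varphi$.

Suppose that $\Th(\C)$ is decidable. Then $\PFL_0(\C)$ is recursively axiomatised, so the sentences satisfying (iii) are recursively enumerable. We show that those failing (i) are too.

A finite $\LG$-structure is characterised up to isomorphism by one sentence, so we can list the members of $\C$. Fix $\Gamma\in\C$ and identify its group with $\Z/d\Z$. The surjections $\F_p^\times\to\Gamma$ are exactly the maps $c^jx^d\mapsto j$, where $c$ has order $d$ in $\F_p^\times/\F_p^{\times d}$. Hence the statement that $\varphi$ fails in $(\F_p,\Gamma,\log)$ for some $\log$ is a sentence of the ring language about $\F_p$, computable from $\varphi$ and $\Gamma$. By Fact \ref{f:ax} we can test whether it holds for infinitely many $p$.

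Conversely, by Dirichlet's theorem, an $\LG$-sentence satisfies (i) exactly when it belongs to $\Th(\C)$.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $\beta$ be non-decreasing with $\log\beta(x)/\log x\to0$. Then $T_\beta$ is decidable. It is the same theory for all unbounded such $\beta$.
\end{corollary}

\begin{proof}
Let $\C$ consist of the finite cyclic groups of order at most $\sup\beta$. Its theory is decidable, because $\Z/d\Z$ is interpretable in Presburger arithmetic uniformly in $d$. Translate $x\in H$ as $x\neq0\wedge\log x=0$. Then (ii) implies membership in $T_\beta$, which in turn implies (i).
\end{proof}

Presburger arithmetic also interprets the ordering of $\{0,\dots,d-1\}$, and the class of all rings $\Z/d\Z$ has a decidable theory by \cite{DM}. This gives the two examples mentioned after Theorem \ref{C}.

\section{Undecidability}\label{s:undec}

When the index is close to $p^{1/m}$, an intersection of $m$ affine images of the subgroup can have any prescribed bounded order of magnitude. A similar mechanism underlies the failure of the zero-one law for sparse random graphs at rational exponents \cite{SS}. On such a small set, quadratic residues code arbitrary relations, as in \cite{Dur}.

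\begin{lemma}\label{l:shrink}
Let $H\subseteq\F_p$ have $\delta p$ elements, and suppose $2^{-m}\delta^mp\geq5$. Then there are $a_j\in\F_p$ and $b_j\in\F_p^\times$ such that $X=\bigcap_{j=1}^m(a_j+b_jH)$ satisfies
\[
2^{-m}\delta^mp\leq|X|\leq2^m\delta^mp .
\]
\end{lemma}

\begin{proof}
Let $Y\subseteq\F_p$ and choose $(a,b)\in\F_p\times\F_p^\times$ uniformly at random. The affine group is sharply $2$-transitive. So a given point lies in $a+bH$ with probability $\delta$, and two distinct points both do with probability at most $\delta^2$. Thus $|Y\cap(a+bH)|$ has mean $\nu=\delta|Y|$ and variance at most $\nu$. If $\nu\geq5$, Chebyshev's inequality gives a choice for which it lies in $[\nu/2,2\nu]$. Apply this $m$ times, starting from $Y=\F_p$.
\end{proof}

\begin{lemma}\label{l:primes}
Let $m\geq3$ and $K\geq1$. For all large $D$ there are primes $\ell\in(D,2D]$ and $p\in(KD^m,2KD^m]$ with $p\equiv1\bmod2\ell$.
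\end{lemma}

\begin{proof}
Put $y=2KD^m$, so that $2D\leq y^{2/5}$ for large $D$. If there are no such primes, then $\vartheta(y;\ell)=\vartheta(y/2;\ell)$ for every prime $\ell\in(D,2D]$. Each such $\ell$ contributes at least $y/4\ell$ to the sum in Fact \ref{f:bv}. The sum is then $\gg y/\log y$, a contradiction.
\end{proof}

\begin{lemma}\label{l:code}
Let $m\geq3$. To each sentence $\psi$ about one binary relation one can effectively assign a sentence $\psi_m$ about a field with a unary predicate, such that the following hold.
\begin{enumerate}[(a)]
\item If $\psi$ holds in all finite structures, then $(\F_p,H)\models\psi_m$ for every $p$ and every subset $H\subseteq\F_p$.
\item Otherwise, for all large $D$ there are primes $\ell\in(D,2D]$ and $p>D^m$ with $2\ell\mid p-1$ such that $\psi_m$ fails in $(\F_p,\F_p^{\times2\ell})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the set of non-zero squares. Given parameters $a_j,b_j$ for $1\leq j\leq m$ and $c,e,e'$, put
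\[
X=\bigcap_{j=1}^m(a_j+b_jH),\qquad Y=\{x\in X:x+e\in Q\},\qquad R=\{(x,y)\in Y^2:x+cy+e'\in Q\}.
\]
Let $\psi_m$ say that $(Y,R)\models\psi$ for all parameters with $Y\neq\emptyset$. Then (a) is clear.

Suppose that $\psi$ fails in a structure $G$ with $n$ elements. Put $K=16^m\max(5,n)$, take $\ell$ and $p$ from Lemma \ref{l:primes}, and let $H=\F_p^{\times2\ell}$. Its density $\delta$ lies between $1/8D$ and $1/D$, so $8^{-m}K\leq\delta^mp\leq2K$. By Lemma \ref{l:shrink} we can arrange
\[
n\leq|X|\leq2^{m+1}K .
\]
The upper bound does not depend on $D$. So for large $D$ we can choose $c$ such that $(x,y)\mapsto x+cy$ is injective on $X^2$.

For distinct $z_1,\dots,z_s\in\F_p$, the functions $t+z_i$ on the line are Kummer independent. Apply Theorem \ref{thm:finite} with $|\Gamma|=2$. If $p$ is large in terms of $s$, every subset of $\{z_1,\dots,z_s\}$ is cut out by the condition $z+t\in Q$ for some $t\in\F_p$. We can therefore choose $e$ so that $|Y|=n$, and then $e'$ so that $(Y,R)\cong G$.
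\end{proof}

\begin{theorem}\label{thm:undec}
If $\beta$ is non-decreasing and $\log\beta(x)/\log x$ does not tend to $0$, then $T_\beta$ is undecidable.
\end{theorem}

\begin{proof}
There is $\epsilon>0$ with $\beta(x)\geq x^\epsilon$ for arbitrarily large $x$. Fix $m\geq3$ with $m>1/\epsilon$. If $\psi$ holds in all finite structures, then $\psi_m\in T_\beta$.

Otherwise take a large $x$ as above and apply Lemma \ref{l:code}(b) with $D=\lceil x^{1/m}\rceil$. Then $p>x$, and the index of the subgroup is
\[
2\ell\leq4D\leq x^\epsilon\leq\beta(x)\leq\beta(p).
\]
As $x$ is arbitrarily large, $\psi_m\notin T_\beta$. We conclude by Fact \ref{f:trak}.
\end{proof}

\begin{theorem}\label{thm:prim}
Let $\Pi_p$ be the set of primitive roots modulo $p$. The set of sentences true in all $(\F_p,\Pi_p)$ is undecidable, and so is the set of sentences true in all but finitely many of them.
\end{theorem}

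\begin{proof}
For $t\in\F_p$ define
\[
V_t=\{u\in\Pi_p:ut\notin\Pi_p\},\qquad H_t=\{uv^{-1}:u,v\in V_t\}.
\]
We claim that for every odd prime $\ell\mid p-1$ there is $t$ with $H_t=\F_p^{\times2\ell}$.

For each prime $r\mid p-1$ fix a surjective homomorphism $\nu_r:\F_p^\times\to\Z/r\Z$. Their values can be prescribed independently, and $u\in\Pi_p$ exactly when $\nu_r(u)\neq0$ for all $r$. Choose $t$ with $\nu_\ell(t)=1$ and $\nu_r(t)=0$ for $r\neq\ell$. Then $V_t=\{u\in\Pi_p:\nu_\ell(u)=-1\}$. Both $\nu_2$ and $\nu_\ell$ are constant on $V_t$, so $H_t\subseteq\F_p^{\times2\ell}$.

Conversely, let $\nu_2(y)=\nu_\ell(y)=0$. Choose $v$ with $\nu_2(v)=1$, $\nu_\ell(v)=-1$, and $\nu_r(v)\notin\{0,-\nu_r(y)\}$ for the remaining $r$. This is possible since those $r$ are at least $3$. Then $v$ and $yv$ lie in $V_t$, so $y\in H_t$. This proves the claim.

Let $\psi^*$ say that $(\F_p,H_t)\models\psi_3$ for all $t$. By Lemma \ref{l:code}, $\psi^*$ holds for every $p$ if $\psi$ holds in all finite structures, and it fails for infinitely many $p$ otherwise. Fact \ref{f:trak} gives both assertions.
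\end{proof}

\section{Further remarks}\label{s:rem}

\textbf{Definable sets of exponents.} In a model of $\PFL(\C)$, every subset of $\Gamma^n$ definable with parameters is already definable in the $\LG$-structure $\Gamma$. This follows from Corollary \ref{cor:qe}: once the field parameters are fixed, $t$ ranges over a finite set. So field addition induces no new definable sets on the cyclotomic classes.

\medskip
\textbf{The tree property.} If $\Gamma$ is infinite, the formula $\log(x+y)=z$ has $\mathrm{TP}_2$. Indeed, for distinct $a_1,\dots,a_n$ the functions $x+a_i$ are Kummer independent, so their logarithms can be prescribed at will. Naming the kernel of a character thus destroys the simplicity of the continuous theories in \cite{Hru,Lud}, although decidability survives in the range of Theorem \ref{A}.

\medskip
\textbf{Small primes.} If $\Th(\C)$ is decidable, the constant $N$ in Theorem \ref{C} can be computed from a proof of $\varphi$. Exceptional primes can then be checked one by one. For instance, one can decide whether a sentence holds in $(\F_p,H)$ for \emph{every} $p$ and every $H$ of index at most $\log p$.

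\medskip
\textbf{Limits of the results.} Theorem \ref{thm:undec} concerns the class of all subgroups below a given bound. We do not determine the theory of a single ultraproduct in which the index is $p^{\alpha+o(1)}$ with $0<\alpha<1$. Outside prime fields, special families of large index can be decidable: $(\F_{q^2},\F_q^\times)$ is uniformly interpretable in $\F_q$. Finally, Theorem \ref{B} holds in every characteristic, but we have identified the limit theory only for prime fields.

\end{document}
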